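\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title{Completeness of the root functions of the zigzag generator in the spaces $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\y}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\f}{\mathbf f}
\newcommand{\e}{\mathbf e}
\newcommand{\HH}{\mathbb H}

\begin{document}

\begin{abstract}
We consider the generator of the one-dimensional zigzag process. It is defined in the space $\HH_p=(L_p(\mathbb R,e^{-U}dx))^2$, $1<p<\infty$, by the expression
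$$
\ell(\y)=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\y'+\begin{pmatrix}-\lambda_1&\lambda_1\\ \lambda_2&-\lambda_2\end{pmatrix}\y,
\qquad \lambda_{1,2}=\max(\pm U',0)+r .
$$
The potential $U$ is convex and superlinear near $\pm\infty$, and the refreshment rate $r\geqslant0$ vanishes outside a finite interval. We show that completeness of the root functions is governed by a critical value of $p$. If $U=c|x|^\beta+O(|x|^{\beta-1})$ with $\beta\geqslant2$, they are complete if and only if $p<2^\beta$. For the Gaussian distribution this means $p<4$. If $U\sim c|x|^\beta$, $\beta>1$, and this asymptotics extends analytically to a sector, they are complete for $p<p(\beta)$ and incomplete for $p>p(\beta)$, where
$$
p(\beta)=2^\beta\max_{0\leqslant\theta\leqslant\pi/(2\rho)}\left(\frac{\cos\rho\theta}{\cos^\rho\theta+\cos_+^\rho(\theta+\pi/\rho)}\right)^{\beta-1},\qquad \rho=\frac\beta{\beta-1}.
$$
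Since $p(\beta)>2$, all these systems are complete in $\HH_2$. We also show that completeness in $\HH_2$ can fail for even strictly convex potentials, both for non-analytic tails of power type and for analytic tails of Poisson type.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

The zigzag process is the telegraph process of S.~Goldstein and M.~Kac with a switching rate that depends on the position. A particle moves on the line with velocity $\pm1$ and reverses it at a rate which makes a prescribed density $e^{-U}$ stationary. The process was studied by J.~Fontbona, H.~Gu\'erin and F.~Malrieu \cite{FGM}. After the papers of J.~Bierkens, P.~Fearnhead and G.~Roberts \cite{BR,BFR} it became one of the basic non-reversible Monte Carlo methods (see the survey \cite{Bi}). Its generator is a non-self-adjoint operator of Dirac type with an unbounded potential. For the uniform distribution on a circle, the spectral analysis was carried out by L.~Miclo and P.~Monmarch\'e \cite{MM}. On the line it was begun by J.~Bierkens and S.~M.~Verduyn Lunel \cite{BV}. They gave conditions for compactness of the resolvent in $L_2$. For unimodal densities without refreshment they described the spectrum as the zero set of an entire function and proved a spectral mapping theorem. Other function spaces were left in \cite{BV} for further research.

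Whether the spectral data describe all solutions of the evolution equation depends on the completeness of the root functions. The classical theorems of M.~V.~Keldysh and V.~B.~Lidskii (see \cite{Ke}, \cite[Ch.~V]{GK}) do not decide this question. For an operator which is only known to be dissipative they require a trace class resolvent, whereas for the Gaussian density the singular values of the resolvent decay like $n^{-1/2}$. Without refreshment, the eigenvalue equation reduces to the pencil $-d^2/dx^2+(|U'|/2-z)^2+U''/2$. For the similar pencil $-d^2/dx^2+(x^m-z)^2$ with even $m$, completeness in $L_2$ is due to Pham The Lai and D.~Robert \cite{PR}. For Schr\"odinger operators with complex power potentials, completeness beyond the Keldysh--Lidskii range was obtained by A.~M.~Savchuk and A.~A.~Shkalikov \cite{SS} and by S.~N.~Tumanov \cite{Tu}. The zigzag semigroup itself is one of the applications in the monograph of M.~A.~Kaashoek and S.~M.~Verduyn Lunel \cite{KV} on completeness and characteristic matrix functions. We could not consult its full text, and we claim no priority for the simplest case of Theorem~\ref{t:light} below, namely $p=2$ and a unimodal density. We know of no earlier results on a critical exponent for this operator, on completeness for tails heavier than Gaussian, or on failure of completeness.

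In this paper we find the critical exponent for densities with tails of power type. The density may have many modes, and its two tails may be different. We follow Keldysh's scheme, in which a functional annihilating the root functions produces an entire function. For tails heavier than Gaussian, the rays on which this function is easily estimated are too far apart for the Phragm\'en--Lindel\"of principle. We therefore subtract from it a Laplace integral truncated at a point that depends on the spectral parameter. The difference is not holomorphic, but its indicator is trigonometrically convex wherever it lies above an explicit obstacle. The number $p(\beta)$ solves the resulting extremal problem. Transforms truncated in this way come from the theory of translation invariant subspaces; see Y.~Domar \cite{Do} and A.~Borichev and H.~Hedenmalm \cite{BH}. Two cases are not treated here: a refreshment rate which does not vanish near infinity, and the endpoint $p=p(\beta)$ for $\beta<2$.

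The paper consists of five sections. Section~1 introduces the operator and describes its root functions. In Section~2 we find the asymptotics of the characteristic determinant, and Section~3 contains estimates of the resolvent. In Section~4 we prove completeness, first for Gaussian and lighter tails with no analyticity assumption (Theorem~\ref{t:light}), and then for analytic tails with any exponent $\beta>1$ (Theorem~\ref{t:main}). In Section~5 we show that the exponents are sharp (Theorems~\ref{t:one} and~\ref{t:sharp}). There we also give two examples of incompleteness in $L_2$, one of which satisfies all the assumptions of \cite{BV}.

\section{Definitions and preliminary facts.}

Let $U\in C^1(\mathbb R)$ be real and let $r\geqslant0$ be continuous. Put $\lambda_1=\max(U',0)+r$, $\lambda_2=\max(-U',0)+r$ and
$$
\ell(\y)=\big(y_1'+\lambda_1(y_2-y_1),\ -y_2'+\lambda_2(y_1-y_2)\big)^t .
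$$
The following condition is assumed throughout.

\smallskip
\noindent(A) \emph{For some $x_0\geqslant0$ we have $r(x)=0$ when $|x|\geqslant x_0$, the functions
$$
V_\pm(t)=U(\pm(x_0+t))-U(\pm x_0),\qquad t\geqslant0,
$$
are convex and nondecreasing, and $V_\pm(t)/t\to\infty$.}
\smallskip

The number $x_0$ may be increased at will. We write $I=[-x_0,x_0]$ and call the two remaining rays the \emph{tails}. The reflection $x\mapsto-x$, combined with the interchange of the components, exchanges the tails. So we argue for the right tail and omit the index $\pm$ when no confusion can arise.

Let $1<p<\infty$, $1/p+1/q=1$ and $\HH_p=(L_p(\mathbb R,e^{-U}dx))^2$. The operator $\mathcal L\y=\ell(\y)$ is defined on all locally absolutely continuous $\y\in\HH_p$ with $\ell(\y)\in\HH_p$. For $p=2$ this is the generator constructed in \cite{BV}. Its root functions (eigenfunctions and associated functions) are \emph{complete} if their span is dense in $\HH_p$. We identify the dual of $\HH_p$ with $\HH_q$ by the bilinear form
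$$
\langle\f,\y\rangle=\int_{\mathbb R}\{\f,\y\}\,dx,\qquad \{\f,\y\}=(f_1y_2+f_2y_1)e^{-U}.
$$
Eigenvalues are written as $-z$, where $z=\sigma+i\tau$. We put $\sigma_+=\max(\sigma,0)$ and $V^*(\sigma)=\sup_{t\geqslant0}(\sigma t-V(t))$. The letters $C$ and $N$ denote constants independent of $z$. Let $[\uu,\y]=(u_1y_2-u_2y_1)e^{-U}$. Since $\lambda_1-\lambda_2=U'$, differentiation gives the Lagrange identity
\begin{equation}\label{lagr}
[\uu,\y]'=\{\f,\y\}\qquad\text{if}\quad \ell(\uu)+z\uu=\f,\quad \ell(\y)+z\y=0 .
\end{equation}

On the tails the equation $\ell(\y)+z\y=0$ is solved explicitly. Put
\begin{gather*}
\Psi(t,z)=\int_t^\infty V'(s)e^{2zs-V(s)}ds,\qquad S(z)=\int_0^\infty e^{2zs-V(s)}ds,\\
\Psi(z)=\Psi(0,z)=1+2zS(z).
\end{gather*}
Let $\y^+$ and $\e^+$ be the solutions on $\mathbb R$ which at $x=x_0+t$, $t\geqslant0$, are equal to
$$
\y^+=\big(e^{V_+(t)-zt}\Psi_+(t,z),\ e^{zt}\big)^t,\qquad \e^+=\big(e^{V_+(t)-zt},\ 0\big)^t .
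$$
The solutions $\y^-$ and $\e^-$ are defined by reflection. In particular, $\y^-(-x_0)=(1,\Psi_-(z))^t$ and $\e^-(-x_0)=(0,1)^t$. Integration by parts and the inequality $V(t+s)-V(t)\geqslant V(s)$ give
\begin{equation}\label{yest}
|y^+_j(x_0+t,z)|\leqslant e^{\sigma t}\Psi_+(\sigma_+),\qquad j=1,2.
\end{equation}
Thus $\y^\pm$ are entire functions of $z$ with values in the weighted space $L_p$ on the corresponding tail. The functions $\e^\pm$ do not belong to that space. Since $\Psi(\sigma)\geqslant\Psi(t,\sigma)\geqslant e^{2\sigma t-V(t)}$ for $\sigma\geqslant0$, we also have
\begin{equation}\label{psireal}
\Psi(\sigma)\geqslant e^{V^*(2\sigma)}\quad(\sigma\geqslant0),\qquad |\Psi(z)|\leqslant\Psi(\sigma)\to0\quad(\sigma\to-\infty).
\end{equation}

The boundary values of a function $\uu$ on $I$ will be denoted by
$$
H_+=u_2(x_0),\quad K_+=u_1(x_0),\quad H_-=u_1(-x_0),\quad K_-=u_2(-x_0).
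$$

\begin{lemma}\label{l:core}
There are constants $C$ and $\sigma_0$ such that every solution of $\ell(\uu)+z\uu=\f$ on $I$ satisfies
\begin{align}
\max_I|\uu|&\leqslant Ce^{C|\sigma|}\big(|\uu(x)|+\|\f\|_{L_1(I)}\big),&&x\in I,\label{corea}\\
\max_I|\uu|&\leqslant C\big(|H_+|+|H_-|+\|\f\|_{L_1(I)}\big),&&\sigma\geqslant\sigma_0,\label{coreb}\\
\max_I|\uu|&\leqslant C\big(|K_+|+|K_-|+\|\f\|_{L_1(I)}\big),&&\sigma\leqslant-\sigma_0.\label{corec}
\end{align}
\end{lemma}

\begin{proof}
The equations are
$$
u_1'=-zu_1+\lambda_1(u_1-u_2)+f_1,\qquad u_2'=zu_2+\lambda_2(u_1-u_2)-f_2 .
$$
Gronwall's inequality gives \eqref{corea}. For $\sigma>0$ integrate the first equation from $-x_0$ and the second from $x_0$. Both kernels have modulus $e^{-\sigma|x-s|}$, so the terms with $\lambda_j$ contribute at most $C\sigma^{-1}\max_I|\uu|$. This proves \eqref{coreb}. Integration from the opposite ends proves \eqref{corec}.
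\end{proof}

\begin{definition}
The entire function $\Delta(z)=[\y^-,\y^+]$ is called the \emph{characteristic determinant}.
\end{definition}

Put $m(z)=y_2^-(x_0,z)$. Comparing values at $x_0$, we get
\begin{equation}\label{match}
\y^-=m\,\y^++e^{U(x_0)}\Delta\,\e^+,\qquad e^{U(x_0)}\Delta=y_1^-(x_0,z)-m\Psi_+ .
\end{equation}
For $\f\in\HH_q$ let
$$
F^+(x,z)=\int_x^\infty\{\f,\y^+\},\qquad F^-(x,z)=\int_{-\infty}^x\{\f,\y^-\}.
$$

\begin{proposition}\label{p:root}
The function $\Delta$ is not identically zero. An element $\f\in\HH_q$ annihilates all root functions of $\mathcal L$ if and only if the function
\begin{equation}\label{crit}
\big(F^-(x_0,z)+m(z)F^+(x_0,z)\big)\big/\Delta(z)
\end{equation}
is entire.
\end{proposition}

\begin{proof}
At a zero of $\Delta$ the boundary values of $\y^-$ satisfy $K_\pm=\Psi_\pm H_\pm$. By \eqref{psireal} and \eqref{corec}, this is impossible when $-\sigma$ is large.

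Let $\mathbf Y(z)$ be equal to $\y^-$ for $x\leqslant x_0$ and to $m\y^+$ for $x>x_0$. It is an entire $\HH_p$-valued function, and the numerator in \eqref{crit} is $\langle\f,\mathbf Y(z)\rangle$. So it suffices to prove the following. If $\Delta$ vanishes at $z_0$ to order $n\geqslant0$, then the root subspace for $-z_0$ is spanned by $\partial_z^j\mathbf Y(z_0)$, $j<n$.

By \eqref{match} these derivatives coincide with those of $\y^-$, so they are root functions. Conversely, let $(\mathcal L+z_0)\y^j=-\y^{j-1}$ for $0\leqslant j<k$, where $\y^{-1}=0$ and $\y^0\ne0$. The polynomial $\y(z)=\sum(z-z_0)^j\y^j$ solves $\ell(\y)+z\y=0$ modulo $(z-z_0)^k$. By uniqueness for the Cauchy problem, $\y(z)\equiv\alpha_\pm\y^\pm+\gamma_\pm\e^\pm$ modulo $(z-z_0)^k$, with polynomials $\alpha_\pm,\gamma_\pm$. If $\gamma_\pm\not\equiv0$, then its first nonzero Taylor coefficient shows that $\e^\pm(\cdot,z_0)$ lies in the weighted $L_p$ on its tail, which is false. Hence $\y(z)\equiv\alpha_-\y^-$ with $\alpha_-(z_0)\ne0$, and $\alpha_-\Delta\equiv0$ by \eqref{match}. Thus $k\leqslant n$, and all $\y^j$ lie in the stated span.
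\end{proof}

\section{Asymptotics of the characteristic determinant.}

For $\rho>1$ let $\mathcal E_\rho$ be the class of entire functions with $\log|F(z)|\leqslant C(1+|z|^\rho)$. Put
$$
F_R(\zeta)=R^{-\rho}\log|F(R\zeta)|,\qquad h_F(\zeta)=\limsup_{R\to\infty}F_R(\zeta),\qquad \xi=\Re\zeta .
$$
A function $h$ homogeneous of degree $\rho$ is identified with $h(\theta)=h(e^{i\theta})$. It is subharmonic in a sector exactly when it is \emph{trigonometrically convex} there, that is, $h''+\rho^2h\geqslant0$. A \emph{sinusoid} is a solution of $h''+\rho^2h=0$. We use the following classical facts \cite[Ch.~I]{Le}.

\begin{THEOREM}\label{A}
{\rm(i)} An entire quotient of two functions of $\mathcal E_\rho$ belongs to $\mathcal E_\rho$. For $0\not\equiv F\in\mathcal E_\rho$ the indicator $h_F$ is trigonometrically convex, and $\log|F(z)|\leqslant h_F(z)+o(|z|^\rho)$.

{\rm(ii)} A trigonometrically convex function $h$ is continuous. On an interval shorter than $\pi/\rho$ it lies below the sinusoid with the same end values. It lies above a one-sided tangent sinusoid up to distance $\pi/\rho$ from the point of tangency. In particular, $h(\theta)+h(\theta+\pi/\rho)\geqslant0$.

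{\rm(iii)} Let $F\in\mathcal E_\rho$ be polynomially bounded on the sides of an angle. Suppose that the opening is less than $\pi/\rho$, or that it equals $\pi/\rho$ and $h_F\leqslant0$. Then $F$ is polynomially bounded in the angle. If $F\in\mathcal E_\rho$ is bounded on the boundary of a strip, it is bounded in the strip.
\end{THEOREM}

\begin{THEOREM}[{\cite[Theorem 4.1.9]{H1}}]\label{B}
Let $v_n$ be subharmonic in a domain and locally uniformly bounded above, and suppose that they do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L_{1,\mathrm{loc}}$ to a subharmonic function $v$. Along it, $\limsup\max_X(v_n-\varphi)\leqslant\max_X(v-\varphi)$ for every compact set $X$ and every continuous $\varphi$.
\end{THEOREM}

For $0\not\equiv F\in\mathcal E_\rho$, the limits of $F_R$ along sequences $R\to\infty$ are called the \emph{limit functions} of $F$ (see \cite{Az}). By Theorem~\ref{B}, each of them satisfies $v\leqslant h_F$ and $v(0)=0$. Moreover, a continuous majorant of all limit functions is a majorant of $h_F$.

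\begin{lemma}\label{l:zero}
If a limit function $v$ is nonpositive in an open sector containing the left half-plane, then $v=0$ in this sector.
\end{lemma}

\begin{proof}
Otherwise $v<0$ in the sector. Comparison with the Green function of the half-plane then gives $v(\zeta)\leqslant-c|\xi|$ for small $\zeta$ with $\xi<0$. Since $v\leqslant C|\zeta|^\rho$ and $\rho>1$, the means of $v$ over small circles centred at $0$ are negative. This contradicts $v(0)=0$.
\end{proof}

\begin{lemma}\label{l:div}
Let $F,D\in\mathcal E_2$, $D\not\equiv0$, and let $F/D$ be entire. If $h_F,h_D\leqslant C\xi_+^2$, then $h_{F/D}\leqslant16C\xi^2$ for $\xi>0$.
\end{lemma}

\begin{proof}
We may assume $F\not\equiv0$. Let $w$ and $v$ be limit functions of $F/D$ and $D$ along the same sequence. Then $\max(w,0)\leqslant C\xi_+^2-v$ almost everywhere. By Lemma~\ref{l:zero} and upper semicontinuity, $v\geqslant0$ on the imaginary axis. Hence the mean of $\max(w,0)$ over the disc with centre $i\Im\zeta$ and radius $2\xi$ is at most $4C\xi^2$. This disc contains the disc with centre $\zeta$ and radius $\xi$, so $w(\zeta)\leqslant16C\xi^2$.
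\end{proof}

\begin{definition}\label{d:an}
We say that $U$ has \emph{analytic tails with exponents} $\beta_\pm>1$ if $U(\pm x)$ extends holomorphically to the region $|\arg x|<\pi/(2\beta_\pm)$, $|x|>R_0$, and $U(\pm x)/x^{\beta_\pm}\to c_\pm>0$ as $x\to\infty$ uniformly in closed subsectors.
\end{definition}

For such $U$ the tails are convex far from the origin, by the Cauchy estimates. We take $x_0>R_0$. Then $V$ is holomorphic for $|\arg t|<\pi/(2\beta)$, and $V(t)\sim ct^\beta$ in closed subsectors. With each tail we associate the number $\rho=\beta/(\beta-1)$ and the number $\kappa>0$ for which $\kappa\sigma^\rho$ is the Legendre transform of $ct^\beta$. Thus $V^*(\sigma)\sim\kappa\sigma^\rho$. We also put
$$
\Sigma=\Big\{|\arg\zeta|<\frac\pi{2\rho}\Big\},\qquad \psi(\zeta)=\begin{cases}2^\rho\Re\zeta^\rho,&\zeta\in\Sigma,\\0,&\zeta\notin\Sigma.\end{cases}
$$

\begin{proposition}\label{p:psi}
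For an analytic tail, $S$ is bounded in every sector $|\arg z|\geqslant\pi/(2\rho)+\varepsilon$. Moreover, $h_\Psi\leqslant\kappa\psi$ and $\Psi_R\to\kappa\psi$ in $L_{1,\mathrm{loc}}(\mathbb C)$.
\end{proposition}

\begin{proof}
For $\sigma\leqslant0$ the boundedness is clear. Let $\pi/(2\rho)+\varepsilon\leqslant\arg z\leqslant\pi/2$. Turn the path of integration in $S$ to the ray $\arg s=\pi/(2\beta)-\varepsilon$. Since $1/\beta+1/\rho=1$, we have $\Re(zs)\leqslant0$ on this ray, and $e^{-V}$ is integrable along it. The lower half-plane is treated by conjugation.

Thus $h_\Psi\leqslant0$ outside $\Sigma$, and all limit functions vanish outside $\overline\Sigma$ by Lemma~\ref{l:zero}. Next, \eqref{psireal} and the bound $S(\sigma)\leqslant(\varepsilon\sigma)^{-1}e^{V^*((2+\varepsilon)\sigma)}$ give $\Psi_R(1)\to2^\rho\kappa$. By Theorem~\ref{A}(ii), $h_\Psi\leqslant\kappa\psi$ in $\Sigma$. A limit function is therefore majorized in $\Sigma$ by the harmonic function $\kappa\psi$, and by Theorem~\ref{B} it equals $\kappa\psi$ at $\zeta=1$. Hence it equals $\kappa\psi$ in $\Sigma$.
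\end{proof}

We say that the right tail is \emph{the heavier one} if $\beta_+<\beta_-$, or if $\beta_+=\beta_-$ and $c_+\leqslant c_-$. We put $\kappa'=0$ in the first case and $\kappa'=\kappa_-$ in the second. In both cases $\kappa'\leqslant\kappa_+$.

\begin{theorem}\label{t:det}
Let the tails be analytic. With respect to the order $\rho_-$ we have $m_R\to\kappa_-\psi_-$. If the right tail is the heavier one, then with respect to the order $\rho_+$ we have $\Delta_R\to(\kappa_++\kappa')\psi_+$. The convergence is in $L_{1,\mathrm{loc}}(\mathbb C)$.
\end{theorem}

\begin{proof}
By \eqref{corea},
\begin{equation}\label{yminus}
\y^-=\Psi_-\e^-+O(e^{C|\sigma|}),\qquad \e^-=O(e^{C|\sigma|})\qquad\text{on }I .
\end{equation}
Applying \eqref{coreb} to $\e^-$, we get $|e_2^-(x_0,z)|\geqslant1/C$ for $\sigma\geqslant\sigma_0$. Hence $m\not\equiv0$, and in $\Sigma_-$ its limit functions coincide with the positive function $\kappa_-\psi_-$. Outside $\overline\Sigma_-$ they are nonpositive, so they vanish by Lemma~\ref{l:zero}.

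With respect to the order $\rho_+$ we now have $(m\Psi_+)_R\to(\kappa_++\kappa')\psi_+$, while the indicator of $y_1^-(x_0,\cdot)$ is at most $\kappa'\psi_+$. So \eqref{match} determines the limit functions of $\Delta$ in $\Sigma_+$. Outside $\overline\Sigma_+$ we again apply Lemma~\ref{l:zero}.
\end{proof}

\section{Estimates of the resolvent.}

In this section we assume that for some $c>0$ and $\beta>1$
\begin{equation}\label{grow}
V_\pm(t)\geqslant ct^\beta\quad\text{for large }t,
\end{equation}
and we put $\rho=\beta/(\beta-1)$. We fix $\f\in\HH_q$ which annihilates all root functions and set
\begin{equation}\label{res}
\uu(x,z)=-\frac{\y^-(x,z)F^+(x,z)+\y^+(x,z)F^-(x,z)}{\Delta(z)} .
\end{equation}
Direct computation shows that
\begin{equation}\label{wr}
\ell(\uu)+z\uu=\f,\qquad[\uu,\y^+]=-F^+,\qquad[\uu,\y^-]=F^- .
\end{equation}
From now on $H_\pm(z)$ and $K_\pm(z)$ are the boundary values of this function. Put $F_\pm(z)=e^{U(\pm x_0)}F^\pm(\pm x_0,z)$. Then \eqref{wr} gives
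\begin{equation}\label{bc}
K_\pm=\Psi_\pm H_\pm-F_\pm .
\end{equation}

\begin{proposition}\label{p:ent}
For $x\in I$ the components of $\uu(x,\cdot)$ belong to $\mathcal E_\rho$ and are bounded in a half-plane $\sigma\leqslant-\sigma_1$. If $H_+$ and $H_-$ are constant, then $\f=0$ on $I$.
\end{proposition}

\begin{proof}
By \eqref{match}, the numerator in \eqref{res} differs from
$$
\y^+(x,z)\big(F^-(x_0,z)+mF^+(x_0,z)\big)
$$
by an entire multiple of $\Delta$. So $\uu(x,\cdot)$ is entire by Proposition~\ref{p:root}. By \eqref{yest}, \eqref{corea} and \eqref{grow}, both the numerator and the denominator in \eqref{res} are at most
\begin{equation}\label{apriori}
C\exp(C\sigma_+^\rho+C|\sigma|).
\end{equation}
Hence the components of $\uu(x,\cdot)$ lie in $\mathcal E_\rho$. For $\sigma\leqslant1$ the functions $F_\pm$ are bounded, by \eqref{yest}. Inserting \eqref{bc} into \eqref{corec} and using \eqref{psireal}, we obtain $\max_I|\uu|\leqslant C$ when $-\sigma$ is large.

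If $H_\pm$ are constant, then $\uu$ is also bounded for $\sigma\geqslant\sigma_0$, by \eqref{coreb}. By Theorem~\ref{A}(iii) and Liouville's theorem, $\uu(x,z)$ does not depend on $z$. The first equality in \eqref{wr} then forces $\uu=\f=0$ on $I$.
\end{proof}

We turn to the estimate on a tail. Let $k(t)=f_2(x_0+t)$ and $\tilde k(t)=f_1(x_0+t)$, so that $ke^{-V/q}$ and $\tilde ke^{-V/q}$ belong to $L_q(0,\infty)$. For $\sigma>0$ let $T(\sigma)$ be a point of minimum of the convex function $\gamma(t)=V(t)/q-\sigma t$ on $[0,\infty)$. Put
$$
\Lambda(z)=\int_0^{T(\sigma)}k(t)e^{-zt}dt,\qquad A(\sigma)=\sup_{t\geqslant0}\Big(\sigma t-\frac{V(t)}p\Big)=\frac{V^*(p\sigma)}p .
$$

\begin{lemma}\label{l:tail}
For $\sigma\geqslant1$ we have $T(\sigma)\leqslant C\sigma^{\rho-1}$ and
$$
|\Lambda(z)|\leqslant C\sigma^N,\qquad|F(z)-\Psi(z)\Lambda(z)|\leqslant C\sigma^Ne^{A(\sigma)} .
$$
Consequently, the function $G=H-\Lambda$ satisfies
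\begin{equation}\label{G}
|H-G|\leqslant C\sigma^N,\qquad|\Psi G|\leqslant|K|+C\sigma^Ne^{A(\sigma)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $T=T(\sigma)$. Since $\gamma\leqslant0$ on $[0,T]$, the bound for $T$ follows from \eqref{grow}, and $|\Lambda|\leqslant CT^{1/p}$ by H\"older's inequality. Next,
$$
F-\Psi\Lambda=\int_0^\infty\tilde ke^{zt-V}dt+\int_T^\infty ke^{-zt}\Psi(t,z)\,dt-\int_0^Tke^{-zt}\big(\Psi(z)-\Psi(t,z)\big)dt .
$$
The first term is at most $C\|e^{\sigma t-V/p}\|_{L_p(0,\infty)}$. The other two are bounded by the integral of $|k(t)|e^{-\sigma t}V'(s)e^{2\sigma s-V(s)}$ over the pairs $(t,s)$ with $t$ between $T$ and $s$. For such pairs $\gamma(t)\leqslant\gamma(s)$, and $\gamma(s)+2\sigma s-V(s)=\sigma s-V(s)/p$. H\"older's inequality in $t$ therefore bounds the integral by
$$
C\int_0^\infty|s-T|^{1/p}\,V'(s)e^{\sigma s-V(s)/p}ds .
$$
Let $s_1$ be the largest root of $V(s)=2p\sigma s$, so that $s_1\leqslant C\sigma^{\rho-1}$. On $[0,s_1]$ we have $e^{\sigma s-V/p}\leqslant e^{A(\sigma)}$ and $\int_0^{s_1}V'=2p\sigma s_1$. For $s\geqslant s_1$ we have $e^{\sigma s-V/p}\leqslant e^{-V/(2p)}$. This gives the required bound for all three terms. Finally, $\Psi G=K+(F-\Psi\Lambda)$ by \eqref{bc}.
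\end{proof}

\section{Completeness theorems.}

We begin with Gaussian and lighter tails, for which the real axis gives enough information.

\begin{theorem}\label{t:light}
Let condition {\rm(A)} hold and let $\liminf_{|x|\to\infty}U(x)/x^2>0$. Then the root functions of $\mathcal L$ are complete in $\HH_p$ for $p\leqslant2$, and also for
$$
p<\liminf_{|x|\to\infty}U(2x)/U(x).
$$
\end{theorem}

\begin{proof}
We first check that on each tail
\begin{equation}\label{doub}
V(t)/p\geqslant V(t/2)-C,\qquad t\geqslant0 .
\end{equation}
For $p\leqslant2$ this follows from convexity. Otherwise choose $p'>p$ below the lower limit, and let $x$ be large. If $U(x-x_0/2)\geqslant(p/p')U(x)$, then $U(2x-x_0)\geqslant pU(x)$. If not, convexity gives $U'(x)\geqslant c\,U(x)$ with a fixed $c>0$, and again $U(2x-x_0)\geqslant c(x-x_0)U(x)\geqslant pU(x)$. Taking $x=x_0+t/2$, we obtain \eqref{doub}.

Let $\f\in\HH_q$ annihilate all root functions. Section~3 applies with $\rho=2$. By \eqref{doub}, $A(\sigma)\leqslant V^*(2\sigma)+C$. So \eqref{psireal} and \eqref{G} give
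$$
|H_\pm(\sigma)|\leqslant|K_\pm(\sigma)|/\Psi_\pm(\sigma)+C\sigma^N,\qquad\sigma\geqslant1 .
$$
Since $\Psi_\pm(\sigma)\to\infty$, it follows from \eqref{coreb} that $H_\pm$ are polynomially bounded on the positive semiaxis.

Let $h$ be the indicator of $H_+$ or $H_-$, which we may assume to be a nonzero function. Then $h(0)\leqslant0$, and $h\leqslant0$ in the left half-plane. By \eqref{apriori} and Lemma~\ref{l:div}, $h(\theta)\leqslant C\cos^2\theta$ for $|\theta|<\pi/2$. Hence for $|\theta|<\theta'<\pi/2$
$$
h(\theta)\leqslant C\cos^2\theta'\,\frac{\sin2|\theta|}{\sin2\theta'} .
$$
Letting $\theta'\to\pi/2$, we get $h\leqslant0$. Apply Theorem~\ref{A}(iii) to the two quadrants of the half-plane $\sigma\geqslant-\sigma_1$. It shows that $H_\pm$ are polynomials. They are bounded in a half-plane, so they are constant. By Proposition~\ref{p:ent}, $\f=0$ on $I$. Since $x_0$ may be taken arbitrarily large, $\f=0$.
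\end{proof}

We pass to analytic tails. For a tail with exponent $\beta$ we introduce the homogeneous functions
$$
a(\zeta)=p^{\rho-1}\xi_+^\rho,\qquad b(\zeta)=q^{\rho-1}\xi_+^\rho .
$$
Thus $A(\sigma)\sim\kappa a(\sigma)$ and $V^*(q\sigma)/q\sim\kappa b(\sigma)$. We have $\cos\rho\theta\leqslant\cos^\rho\theta$ for $|\theta|\leqslant\pi/(2\rho)$, and $pq\geqslant4$. Therefore
\begin{equation}\label{ab}
\psi\leqslant a+b .
\end{equation}

\begin{definition}
The \emph{critical exponent} is the number
$$
p(\beta)=2^\beta\max_{0\leqslant\theta\leqslant\pi/(2\rho)}\left(\frac{\cos\rho\theta}{\cos^\rho\theta+\cos_+^\rho(\theta+\pi/\rho)}\right)^{\beta-1},
$$
where $\cos_+=\max(\cos,0)$.
\end{definition}

The inequality $p<p(\beta)$ means exactly that for some $\theta_1\in[0,\pi/(2\rho))$
\begin{equation}\label{theta1}
\psi(\theta_1)>a(\theta_1)+a(\theta_1+\pi/\rho).
\end{equation}
For $\beta\geqslant2$ we have $p(\beta)=2^\beta$. For $1<\beta<2$ we have $2<p(\beta)<2^\beta$, where the lower bound is obtained by taking $\theta=0$. For example, $p(3/2)\approx2.70$.

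The next lemma is the main step. It concerns a single tail and uses the notation of Section~3.

\begin{lemma}\label{l:key}
Let the tail be analytic with exponent $\beta$, and let $p<p(\beta)$. If $H,K\in\mathcal E_\rho$ and $h_H,h_K\leqslant\kappa a$, then $H$ is constant.
\end{lemma}

\begin{proof}
In the half-plane $\xi>0$ put
$$
g(\zeta)=\max\Big\{-b(\zeta),\ \limsup_{R\to\infty,\ \zeta'\to\zeta}\frac{\log|G(R\zeta')|}{\kappa R^\rho}\Big\}.
$$
This function is homogeneous of degree $\rho$, and $-b\leqslant g\leqslant a$ by \eqref{G}.

\emph{Step 1: local approximation.} Fix $\zeta_0$ with $\xi_0=\Re\zeta_0>0$, and fix $\varepsilon>0$. Consider the entire functions
$$
G^R(z)=H(z)-\int_0^{T(R\xi_0)}k(t)e^{-zt}dt .
$$
The difference $G(R\zeta)-G^R(R\zeta)$ is an integral over the interval between $T(R\xi)$ and $T(R\xi_0)$. On this interval $V(t)/q-R\xi t$ is largest at $t=T(R\xi_0)$, where it equals
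$$
-V^*(qR\xi_0)/q+R(\xi_0-\xi)T(R\xi_0).
$$
Recall that $T(\sigma)=O(\sigma^{\rho-1})$. By H\"older's inequality there is a disc $\mathcal D$ centred at $\zeta_0$ in which, for large $R$,
$$
|G(R\zeta)-G^R(R\zeta)|\leqslant\exp\big(\kappa R^\rho(-b(\zeta_0)+\varepsilon/2)\big).
$$
Let $\nu$ be harmonic near $\zeta_0$ with $\nu(\zeta_0)\geqslant-b(\zeta_0)+\varepsilon$. Shrink $\mathcal D$ so that $\nu>-b(\zeta_0)+\varepsilon/2$ and $\nu>-b$ in $\mathcal D$. The functions
$$
w_R(\zeta)=\max\big\{(\kappa R^\rho)^{-1}\log|G^R(R\zeta)|,\ \nu(\zeta)\big\}
$$
are subharmonic and bounded above uniformly for large $R$. Replacing $G^R$ by $G$ changes them by $o(1)$, uniformly in $\mathcal D$. Hence
\begin{equation}\label{loc}
\max(g,\nu)(\zeta)=\limsup_{R\to\infty,\ \zeta'\to\zeta}w_R(\zeta') .
\end{equation}
The right side is the decreasing limit of the upper regularizations of $\sup_{R\geqslant n}w_R$. So $\max(g,\nu)$ is subharmonic in $\mathcal D$.

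\emph{Step 2: $g$ is continuous, and it is trigonometrically convex where $g>-b$.} Take $|\zeta_0|=1$ and $\nu=(\varepsilon-b(\zeta_0))\Re(\zeta/\zeta_0)^\rho$. Then $\max(g,\nu)$ is homogeneous and subharmonic near $\zeta_0$, hence continuous there. Near $\zeta_0$ it differs from $g$ by at most $2\varepsilon$. So $g$ is continuous. If $g(\zeta_0)>-b(\zeta_0)$ and $\varepsilon$ is small, then $g=\max(g,\nu)$ near $\zeta_0$.

\emph{Step 3: $g\leqslant a-\psi$ in $\Sigma$.} Let $\zeta_0\in\Sigma$, and let $\nu$ be the constant $a(\zeta_0)-\psi(\zeta_0)+\varepsilon$. This choice is admissible by \eqref{ab}. We may assume that $a-\psi<\nu$ in $\mathcal D$. By \eqref{G} and the bound for $h_K$,
$$
\nu\leqslant w_R\leqslant\max(a-\Psi_R/\kappa,\ \nu)+o(1).
$$
Proposition~\ref{p:psi} shows that $w_R\to\nu$ in $L_1(\mathcal D)$. The mean value inequality and \eqref{loc} now give $g(\zeta_0)\leqslant\nu$.

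\emph{Step 4: $g<0$ on $[\theta_1,\pi/2)$, where $\theta_1$ is as in \eqref{theta1}.} By Step~3, $g(\theta_1)<0$. Suppose that $g$ has a first zero $\alpha\in(\theta_1,\pi/2)$. The function $g$ is trigonometrically convex near $\alpha$ and negative to the left of $\alpha$. So its right derivative at $\alpha$ is a positive number $\rho M$. As long as $g$ is positive, it remains trigonometrically convex. Therefore
$$
g(\theta)\geqslant M\sin\rho(\theta-\alpha),\qquad\alpha<\theta<\min(\alpha+\pi/\rho,\ \pi/2).
$$
Since $g\leqslant a$ and $a(\pi/2)=0$, we conclude that $\alpha+\pi/\rho\leqslant\pi/2$.

Let $\theta_0\in[\theta_1,\alpha)$ be the least number such that $g>-b$ on $(\theta_0,\alpha]$. Then $g$ is trigonometrically convex on $(\theta_0,\alpha+\pi/\rho)$, and so
\begin{equation}\label{contr}
0\leqslant g(\theta_0)+g(\theta_0+\pi/\rho)\leqslant g(\theta_0)+a(\theta_0+\pi/\rho).
\end{equation}
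If $\theta_0=\theta_1$, this contradicts Step~3 and \eqref{theta1}. If $\theta_0>\theta_1$, then $g(\theta_0)=-b(\theta_0)$. The ratio $a(\theta+\pi/\rho)/b(\theta)$ is nonincreasing on $[0,\pi/2)$, and at $\theta_1$ it is less than $1$ by \eqref{ab} and \eqref{theta1}. So \eqref{contr} is again impossible.

\emph{Step 5: conclusion.} In the same way, $g<0$ on $(-\pi/2,-\theta_1]$. Thus $G\to0$ along every ray with $\theta_1\leqslant|\arg z|<\pi/2$. By \eqref{G}, $H$ is polynomially bounded on these rays. It is also bounded on every ray in the open left half-plane. Since $2\theta_1<\pi/\rho$, finitely many such rays divide the plane into angles smaller than $\pi/\rho$. Hence $H$ is a polynomial. Being bounded in a half-plane, it is constant.
\end{proof}

\begin{theorem}\label{t:main}
Let condition {\rm(A)} hold and let $U$ have analytic tails with exponents $\beta_\pm>1$. If $p<\min(p(\beta_+),p(\beta_-))$, then the root functions of $\mathcal L$ are complete in $\HH_p$. In particular, they are complete in $\HH_2$.
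\end{theorem}

\begin{proof}
Let $\f\in\HH_q$ annihilate all root functions. We may assume that the right tail is the heavier one. By Lemma~\ref{l:tail}, Proposition~\ref{p:psi} and \eqref{yminus}, the indicator of $F^\pm(x_0,\cdot)$ with respect to the order $\rho_\pm$ is at most $\kappa_\pm\max(\psi_\pm,a_\pm)$. The indicators of the components of $\y^\pm(x_0,\cdot)$ are at most $\kappa_\pm\psi_\pm$.

With respect to the order $\rho_+$, the indicator of the numerator in \eqref{res} at $x=x_0$ is therefore at most $(\kappa_++\kappa')\psi_++\kappa_+a_+$. By Theorem~\ref{t:det}, all limit functions of $H_+$ and $K_+$ are at most $\kappa_+a_+$. The same bound then holds for their indicators. By Lemma~\ref{l:key}, $H_+$ is constant.

The last equality in \eqref{wr}, taken at $x_0$, reads
$$
mK_+=H_+\,y_1^-(x_0,z)+e^{U(x_0)}F^-(x_0,z).
$$
The right side belongs to $\mathcal E_{\rho_-}$, and its indicator is at most $\kappa_-\max(\psi_-,a_-)$. By Theorems~\ref{A}(i) and~\ref{t:det}, $K_+\in\mathcal E_{\rho_-}$ and $h_{K_+}\leqslant\kappa_-a_-$. By \eqref{corea} the same is true of $H_-$ and $K_-$. Lemma~\ref{l:key}, applied to the left tail, shows that $H_-$ is constant. So $\f=0$ on $I$ by Proposition~\ref{p:ent}. Since $x_0$ is arbitrarily large, $\f=0$.
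\end{proof}

The theorem applies, for example, to $U(x)=(1+x^2)^{\beta/2}$ with any $\beta>1$, and to every $C^1$ modification of this potential on a finite interval.

\begin{remark}
Completeness cannot be strengthened to the basis property. Let $U=x^2/2$, $r=0$ and $x_0=0$. Then $m=\Psi$, $\Delta=1-\Psi^2$, $S'=2\Psi$ and $S(z)=\sqrt{\pi/2}\,e^{2z^2}\operatorname{erfc}(-\sqrt2z)$. So $S$ has zeros $z_n\to\infty$ with $\arg z_n\to\pi/4$. They are simple zeros of $\Delta$, with $\Delta'(z_n)=-8z_n$. For the eigenfunction $\y_n=\y^+(\cdot,z_n)$, identity \eqref{lagr} gives $\langle\y_n,\mathbf Y(z)\rangle=-\Delta(z)/(z-z_n)$, where $\mathbf Y$ is as in the proof of Proposition~\ref{p:root}. Thus the biorthogonal functional is $\y_n/(8z_n)$. Since $\|\y_n\|_{\HH_2}^2\geqslant e^{2(\Re z_n)^2}$, the root functions do not form a basis in $\HH_2$.
\end{remark}

\section{Failure of completeness.}

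In this section ``incomplete'' means that the closed span of the root functions has infinite codimension. We begin with an explicit construction on one tail.

\begin{theorem}\label{t:one}
Let condition {\rm(A)} hold. The root functions are incomplete in $\HH_p$ in each of the following cases:

{\rm(i)} $p>\limsup U(2x)/U(x)$ as $x\to+\infty$ or as $x\to-\infty$;

{\rm(ii)} $U=c|x|^\beta+O(|x|^{\beta-1})$ on one of the tails, $\beta>1$, and $p=2^\beta$.
\end{theorem}

\begin{proof}
Consider the right tail, and put $P=V'e^{-V}$. For $d>0$ and $\chi\in C_0^\infty(2d,\infty)$ let $\f=0$ for $x<x_0$, and let
$$
f_2(x_0+t)=\chi(t),\qquad f_1(x_0+t)=-\frac12e^{V(t)}\int_0^t\chi(s)P\Big(\frac{t+s}2\Big)ds .
$$
Since $e^{-zs}\Psi(s,z)=\frac12\int_s^\infty P(\frac{t+s}2)e^{zt}dt$, we have $F^\pm(x_0,z)\equiv0$. For large $t$, integration by parts gives $|f_1(x_0+t)|\leqslant Ce^{V(t)-V(t/2+d)}$. Hence $\f\in\HH_q$ provided that
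$$
\int_0^\infty\exp\big(q\,(V(t)/p-V(t/2+d))\big)\,dt<\infty .
$$
In case (i) the exponent is at most $-\varepsilon V(t)$ for large $t$. In case (ii) it is at most $-t^{\beta-1}$ for large $t$, if $d$ is large enough. It remains to apply Proposition~\ref{p:root}.
\end{proof}

Together with Theorem~\ref{t:light}, this settles the case $U=c|x|^\beta+O(|x|^{\beta-1})$, $\beta\geqslant2$: the root functions are complete if and only if $p<2^\beta$. For $\beta<2$ we shall need entire functions with prescribed growth.

\begin{THEOREM}[L.~H\"ormander {\cite[\S4.4]{H2}}]\label{C}
Let $\Phi\not\equiv-\infty$ be subharmonic in $\mathbb C$.

{\rm(i)} If $\int|j|^2e^{-2\Phi}<\infty$, then the equation $\bar\partial v=j$ has a solution with $\int|v|^2e^{-2\Phi}(1+|z|^2)^{-2}\leqslant\int|j|^2e^{-2\Phi}$.

{\rm(ii)} If $\Phi$ is continuous, there is an entire function $Q\not\equiv0$ such that $\int|Q|^2e^{-2\Phi}(1+|z|^2)^{-3}<\infty$. In particular,
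$$
|Q(z)|\leqslant C(1+|z|)^3\exp\max_{|\zeta-z|\leqslant1}\Phi(\zeta).
$$
\end{THEOREM}

In the next lemma $\kappa\sigma^\rho$ is the Legendre transform of $ct^\beta$, and $\hat\chi(z)=\int\chi(t)e^{zt}dt$.

\begin{lemma}\label{l:inv}
Let $W$ be entire and $p_1>0$.

{\rm(i)} If $|W(z)|\leqslant M(1+|z|)^{-n-2}\exp(\kappa p_1^{\rho-1}\sigma_+^\rho)$, then $W=\hat\varphi$, where $\varphi\in C^n(\mathbb R)$ vanishes for $t\leqslant0$ and $|\varphi^{(j)}(t)|\leqslant Me^{-ct^\beta/p_1}$ for $t\geqslant0$, $j\leqslant n$.

{\rm(ii)} Suppose that $V_\pm(t)\leqslant(c+o(1))t^\beta$ on one of the tails, that $p_1<p$, and that
\begin{equation}\label{adm}
|W(z)|\leqslant C(1+|z|)^N\exp\big(C|\sigma|+\kappa p_1^{\rho-1}\sigma_+^\rho\big).
\end{equation}
If $d$ is large, then for every $\chi\in C_0^\infty(d,\infty)$ there is $\f\in\HH_q$, supported on this tail, with $F^\pm(x_0,z)=\hat\chi(z)W(z)$.
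\end{lemma}

\begin{proof}
(i) The integral $\varphi(t)=\frac1{2\pi}\int W(\sigma+i\tau)e^{-(\sigma+i\tau)t}d\tau$ does not depend on $\sigma$. For $t<0$ let $\sigma\to-\infty$. For $t\geqslant0$ minimize the bound over $\sigma\geqslant0$, noting that $\kappa p_1^{\rho-1}\sigma^\rho$ is the Legendre transform of $ct^\beta/p_1$.

(ii) For large $d$ the product $\hat\chi W$ satisfies the hypothesis of (i) with $n=0$ and some $p_2\in(p_1,p)$. So $\hat\chi W=\hat\varphi$ with $\varphi e^{V/p}\in L_q(0,\infty)$. On the right tail take $\f(x_0+t)=(\varphi(t)e^{U(x_0+t)},0)^t$. On the left tail take the reflected function.
\end{proof}

\begin{theorem}\label{t:sharp}
Let condition {\rm(A)} hold and let $U$ have analytic tails with exponents $\beta_\pm>1$. If $p>\min(p(\beta_+),p(\beta_-))$, then the root functions are incomplete in $\HH_p$.
\end{theorem}

\begin{proof}
We may assume that $p>p(\beta_-)$, and that $c_+\leqslant c_-$ if $\beta_+=\beta_-$. If $\beta_-\geqslant2$, Theorem~\ref{t:one} applies. So let $\beta_-<2$. Below, $\rho>2$, $\kappa$ and $\psi$ refer to the left tail. We put $p_0=p(\beta_-)$ and $a(\zeta)=p_0^{\rho-1}\xi_+^\rho$. The function $a$ is subharmonic and continuously differentiable.

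We first construct a trigonometrically convex function $g$ on the circle with
\begin{equation}\label{gpsi}
g+\psi\leqslant a .
\end{equation}
By the definition of $p_0$, the function $a(\theta)+a(\theta+\pi/\rho)-2^\rho\cos\rho\theta$ is nonnegative on $[0,\pi/(2\rho)]$ and vanishes at some point $\theta_1$. It is positive at the right end. Its derivative at $0$ is $a'(\pi/\rho)<0$. So $\theta_1$ is an interior point, and the derivative vanishes there. Consider the sinusoid
$$
e(\theta)=(p_0\cos\theta_1)^{\rho-1}\cos\big(\rho\theta-(\rho-1)\theta_1\big)-2^\rho\cos\rho\theta .
$$
Its first term is tangent to $a$ at $\theta_1$. Since $e(\theta+\pi/\rho)=-e(\theta)$, the sinusoid $e$ itself is tangent to $a$ at $\theta_1+\pi/\rho$. By Theorem~\ref{A}(ii),
$$
e\leqslant a-\psi\ \text{ on }[0,\pi/(2\rho)],\qquad e\leqslant a\ \text{ on }[\theta_1,\theta_1+2\pi/\rho].
$$
We have $e(\theta_1)\leqslant0<e(\pi/(2\rho))$. Hence $e=M\sin\rho(\theta-\alpha)$ with $M>0$ and $\theta_1\leqslant\alpha<\pi/(2\rho)$. As $0<e\leqslant a$ on $(\alpha,\alpha+\pi/\rho)$, we get $\alpha+\pi/\rho\leqslant\pi/2$. Put $g(\theta)=e(|\theta|)$ for $|\theta|\leqslant\alpha+\pi/\rho$, and $g=0$ on the rest of the circle. All jumps of $g'$ are positive, so $g$ is trigonometrically convex. It satisfies \eqref{gpsi}.

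Let $Q$ be given by Theorem~\ref{C}(ii) with $\Phi=\kappa g$. Fix $\theta_2\in(\pi/(2\rho),\pi/2)$. For $|\arg z|\leqslant\theta_2$, by \eqref{gpsi} and Proposition~\ref{p:psi},
$$
\log\big(|Q|(1+|\Psi_-|)\big)\leqslant\kappa\big(p_0^{\rho-1}+o(1)\big)\sigma^\rho .
$$
For $|\arg z|\geqslant\theta_2$ we have $|\Psi_-|\leqslant C(1+|z|)$ and $|Q|\leqslant C(1+|z|)^3e^{\kappa a(z+1)}$. Thus $|Q|(1+|\Psi_-|)$ satisfies \eqref{adm} for every $p_1>p_0$. By \eqref{yminus}, so does $mQ$.

Suppose that $\beta_+\leqslant\beta_-$. Then Lemma~\ref{l:inv}(ii) applies on both tails. It gives $\f\in\HH_q$ with $F^+(x_0,z)=\hat\chi Q$ and $F^-(x_0,z)=-\hat\chi mQ$. Suppose that $\beta_+>\beta_-$. Then $|\Psi_+(z)|\leqslant C\exp(o(\sigma_+^\rho))$, so $\Delta Q$ satisfies \eqref{adm} for every $p_1>p_0$, by \eqref{match}. We take $F^+(x_0,z)=0$ and $F^-(x_0,z)=\hat\chi\Delta Q$. In both cases the function \eqref{crit} is entire, and linearly independent functions $\chi$ give linearly independent $\f$.
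\end{proof}

We end with two examples for $p=2$. In both of them $r=0$, $x_0=0$ and $U(x)=V(|x|)$, so that $m=\Psi$ and $\Delta=1-\Psi^2$. The first shows that analyticity cannot be dropped from Theorem~\ref{t:main}.

\begin{theorem}\label{t:nonan}
For every $\beta>1$ sufficiently close to $1$ there is an even potential $U\in C^2(\mathbb R)$ with $U''>0$ for which the root functions are incomplete in $\HH_2$. The difference $U(x)-\big((1+x^2)^{\beta/2}-1\big)$ and its first two derivatives decay exponentially and can be made arbitrarily small.
\end{theorem}

\begin{proof}
Let $V_0(t)=(1+t^2)^{\beta/2}-1$, and let $S_0$, $\rho$, $\kappa$ correspond to $V_0$. Proposition~\ref{p:psi} applies to $V_0$. Put $\kappa_1=2^{\rho-1}\kappa$. Take $\beta$ so close to $1$ that $\rho>6$ and $\cos^\rho(3\pi/\rho)>0.95$. Write $\phi=\rho|\theta|$, where $|\theta|\leqslant\pi$, and let $\eta=0.1$. Define homogeneous functions of degree $\rho$ by
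$$
w=0.9\cos(\phi-\eta)\ \text{ for }\phi\leqslant\tfrac{5\pi}2+\eta,\qquad g=-1.1\cos\phi\ \text{ for }\phi\leqslant\tfrac{3\pi}2,
$$
and by zero elsewhere. Both are subharmonic. Let $\tilde w=\max(2\cos\phi,w)$ for $\phi\leqslant\pi/2$, and $\tilde w=w$ otherwise. On the unit circle $|w|$ and $g+\tilde w$ are at most $0.9$, and they vanish for $\phi\geqslant3\pi$. Hence
\begin{equation}\label{095}
|w|\leqslant0.95\,\sigma_+^\rho,\qquad g+\tilde w\leqslant0.95\,\sigma_+^\rho .
\end{equation}

We perturb $S_0$ so that it becomes very small in the sectors where $w<0$. Let $\omega(z)=\omega_1(\phi)\omega_2(\sigma-R)$ with smooth $\omega_1,\omega_2$ and large $R$. Here $\omega_1=1$ on $[\pi/2+2\eta/3,\,2\pi-1]$ and $\omega_1=0$ outside $(\pi/2+\eta/3,\,2\pi)$. Also $\omega_2=0$ on $(-\infty,0]$ and $\omega_2=1$ on $[1,\infty)$. The function $S_0$ is bounded on the support of $\omega$, uniformly in $R$. Put $l(\sigma)=R^\rho+\rho R^{\rho-1}(\sigma-R)$, so that $l(\sigma)\leqslant\sigma_+^\rho$, and
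$$
\Phi=\kappa_1\big(w+l(\sigma)\big)+6\log\big|(e^z-1)/z\big| .
$$
On the support of $\bar\partial\omega$ we have $w+l\geqslant c|z|^\rho$ with $c>0$ independent of $R$. Indeed, $w$ is positive on the support of $\omega_1'$, and $w+l\geqslant R^\rho-0.95(R+1)^\rho$ for $R\leqslant\sigma\leqslant R+1$. Consequently $\int|S_0\bar\partial\omega|^2e^{-2\Phi}\to0$ as $R\to\infty$.

Solve $\bar\partial v=S_0\bar\partial\omega$ by Theorem~\ref{C}(i). By symmetrization we may assume that $v(\bar z)=\overline{v(z)}$. The function $D=v-\omega S_0$ is entire. We estimate it by the mean value inequality on unit discs, using \eqref{095} and the inequalities $\sigma\geqslant R$, $|z|\leqslant C\sigma$ on the support of $\omega$. This gives
$$
|D(z)|\leqslant\varepsilon_R(1+|z|)^{-4}\exp(1.96\,\kappa_1\sigma_+^\rho),\qquad\varepsilon_R\to0 .
$$
Apply Lemma~\ref{l:inv}(i) to $D(z/2)$, with $p_1^{\rho-1}=0.98$. We get $D(z)=\int_0^\infty\delta(t)e^{2zt}dt$, where $\delta\in C^2(\mathbb R)$ is real and vanishes for $t\leqslant0$. Moreover, $|\delta^{(j)}(t)|\leqslant C\varepsilon_Re^{-t^\beta/p_1}$ for $j\leqslant2$, with $p_1<1$. Define $V$ by $e^{-V}=e^{-V_0}+\delta$. Since $V_0''\geqslant c(1+t)^{\beta-2}$, the potential $U(x)=V(|x|)$ has the stated smoothness, convexity and closeness properties when $R$ is large. We fix such an $R$.

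For this potential, $S=S_0+D=(1-\omega)S_0+v$. The mean value inequality gives
$$
|S(z)|\leqslant C\max_{|\zeta-z|\leqslant1}\Big(|(1-\omega)S_0|(\zeta)+e^{\kappa_1w(\zeta)+C\sigma_+}\Big).
$$
We have $w\geqslant0$ wherever $\phi\geqslant\pi/2$ and $\omega_1\ne1$. Hence $h_S\leqslant\kappa_1\tilde w$, and $|S|\leqslant Ce^{C\sigma_+}$ for $\phi\geqslant3\pi$. Let $Q$ be given by Theorem~\ref{C}(ii) with the weight $\kappa_1g$. By \eqref{095}, the function $W=(1-\Psi)Q=-2zSQ$ satisfies \eqref{adm} with $p_1^{\rho-1}=0.96\cdot2^{\rho-1}$, and this $p_1$ is less than $2$. Lemma~\ref{l:inv}(ii) gives $\f\in\HH_2$ with $F^+(0,z)=F^-(0,z)=\hat\chi W$. For it the function \eqref{crit} equals $\hat\chi Q$, which is entire.
\end{proof}

This potential satisfies Assumptions A1--A5 of \cite{BV}. So these assumptions, which give a compact resolvent and a spectral mapping theorem, do not imply completeness. The second example shows that analytic tails with superlinear growth are not sufficient either.

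\begin{proposition}
For $U(x)=(1+|x|)\log(1+|x|)-|x|$ and $r=0$ the root functions are incomplete in $\HH_2$.
\end{proposition}

\begin{proof}
Put $E(s)=s\log s-s$. Then $V(s)=E(s)+O(\log(2+|s|))$ for $\Re s\geqslant0$. For a large integer $n$ let
$$
h(s)=(s+i)^{-n}\exp\big(3is-E(s)/2\big),\qquad\Im s\geqslant0,\quad0\leqslant\arg s\leqslant\pi .
$$
Put $P=V'e^{-V}$ and $J(t)=\int_0^tP(s)h(t-2s)\,ds$. For $t>0$ define
$$
\f(-t)=\big(0,\ h(t)e^{V(t)}\big)^t,\qquad\f(t)=\big(-J(t)e^{V(t)},\ h(-t)\big)^t .
$$
For large $n$ the functions $h(t)e^{V(t)/2}$ and $h(-t)e^{-V(t)/2}$ are square integrable on $(0,\infty)$. To estimate $J$, move the path of integration to the semicircle $s=t(1-e^{i\phi})/2$, $0\leqslant\phi\leqslant\pi$. On it $t-2s=te^{i\phi}$, and
\begin{multline*}
-\Re\Big(E(s)+\frac{E(te^{i\phi})}2\Big)+\frac{E(t)}2\\
=t\Big(\sin^2\frac\phi2\,\log\frac1{\sin(\phi/2)}+\frac{\pi+\phi}4\sin\phi\Big)\leqslant3t\sin\phi .
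\end{multline*}
The factor $\exp(3ite^{i\phi})$ compensates for the right side. Hence $|J(t)|\leqslant Ct^{N-n}e^{-V(t)/2}$ for $t\geqslant1$, with $N$ independent of $n$. So $\f\in\HH_2$ for large $n$.

We have $F^-(0,z)=\int_0^\infty h(t)e^{zt}dt$. Split the integral $J(t)$ according to the sign of $t-2s$. By Fubini's theorem,
$$
\int_0^\infty J(t)e^{zt}dt=\Psi(z)F^-(0,z)+\int_0^\infty h(-t)e^{-zt}\Psi(t,z)\,dt .
$$
This says that $F^+(0,z)=-\Psi(z)F^-(0,z)$. So the function \eqref{crit} equals $F^-(0,z)$ and is entire. Different values of $n$ give linearly independent functions $\f$.
\end{proof}

\end{document}
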